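\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\wh}[1]{\widehat{#1}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
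\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\title{Airy Point Process via Asymptotics at the Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ahn's theorems that the Airy point process appears at the edge for (i) sums of unitarily invariant random Hermitian matrices and (ii) tensor products of irreducible representations of the unitary group. The proof estimates Ahn's supersymmetric lifts only in a small neighborhood of the origin. There they agree, up to an exponentially small error, with functions whose analytic continuation is easy to bound. This removes the global steepest descent analysis of the lifts and the hypotheses it requires. In particular, the theorems hold with the smaller number of summands conjectured by Ahn.
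\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

Adding independent unitarily invariant $N\times N$ Hermitian matrices produces a random spectrum. Tensoring irreducible representations of the unitary group $\cU(N)$ produces a random highest weight, once an isotypic component is selected with probability proportional to its dimension. Either operation thus gives $N$ random particles on the line. Their global distribution is governed by the free convolution \cite{Voi} in the first case and by its quantized version \cite{BG} in the second.

Ahn \cite{Ahn} proved that, in several regimes, the largest particles converge to the \emph{Airy point process}. This is the determinantal process with kernel
\[ \frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}, \]
which describes the edge of the Gaussian Unitary Ensemble (GUE) \cite{TW}. In this article we prove his four main results \cite[Theorems 1.1--1.4]{Ahn} by a single short argument, under weaker hypotheses.

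Let $\cM$ be the set of compactly supported probability measures on $\R$. For $\mu\in\cM$, write
\[ E_-(\mu):=\inf\supp\mu,\qquad E_+(\mu):=\sup\supp\mu,\qquad G_\mu(z):=\int\frac{d\mu(x)}{z-x}. \]
A deterministic sequence $\vec\ell=\vec\ell(N)\in\R^N$ \emph{tends to} $\mu$ if $\frac1N\sum_j\delta_{\ell_j}\to\mu$ weakly and $\max_j\dist(\ell_j,\supp\mu)\to0$. A random sequence $\vec\ell\in\R^N$ \emph{has an Airy edge} if, for some $\fE_N\in\R$ and $\fV_N>0$, every correlation function of the point process
\begin{equation}\label{eq:rescale}
N^{2/3}\,\frac{\ell_j-\fE_N}{\fV_N},\qquad j=1,\ldots,N,
\end{equation}
converges weakly (against compactly supported continuous functions) to that of the Airy point process. In all our results $\fE_N,\fV_N$ are the explicit constants of \cite{Ahn}, recalled in \eqref{eq:constants}.

Both models are built from the following data.

\begin{assumption}\label{assum}
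The integer $n$ is fixed. For $1\le a\le n$, the deterministic sequence $\vec\ell^{(a)}\in\R^N$ tends to a measure $\m^{(a)}\in\cM$.
\end{assumption}

\subsection{Main Results: Sums of Random Matrices}

In the \emph{matrix model}, $\vec\ell$ is the spectrum of $X^{(1)}+\cdots+X^{(n)}$, where the $X^{(a)}$ are independent unitarily invariant Hermitian matrices with spectra $\vec\ell^{(a)}$. For $x>E_+(\mu)$ set
\[ \tau(\mu,x):=\left(1+\frac{G_\mu(x)^2}{G_\mu'(x)}\right)^{-1}\in(1,\infty]. \]

\begin{theorem}\label{thm:sum}
Under Assumption \ref{assum}, suppose that the list $\m^{(1)},\ldots,\m^{(n)}$ consists of $n_i$ copies of $\mu_i$ for $1\le i\le d$. If for each $i$ there is $x_i>E_+(\mu_i)$ with $n_i\ge\tau(\mu_i,x_i)$, then the matrix model has an Airy edge.
\end{theorem}

\begin{remark}
Theorems 1.1 (where $d=1$) and 1.2 of \cite{Ahn} are the case
\begin{equation}\label{eq:ahn_x}
x_i=E_+(\mu_i)+4\bigl(E_+(\mu_i)-E_-(\mu_i)\bigr).
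\end{equation}
It is conjectured in \cite[Remark 5.2]{Ahn} that any $x_i>E_+(\mu_i)$ suffices. For $\mu=\frac12(\delta_{-1}+\delta_1)$ we have $\tau(\mu,x)=1+x^2$, so the requirement $n\ge82$ becomes $n\ge3$.
\end{remark}

\begin{theorem}\label{thm:two}
Under Assumption \ref{assum}, suppose that $n\ge2$ and that each $\mu\in\{\m^{(1)},\ldots,\m^{(n)}\}$ satisfies
\[ \mu(\{E_+(\mu)\})=0,\qquad \int\frac{d\mu(x)}{(E_+(\mu)-x)^2}=\infty. \]
Then the matrix model has an Airy edge.
\end{theorem}

\begin{remark}
The hypothesis holds for densities proportional to $(x-\alpha)^a(\beta-x)^b$ on $(\alpha,\beta)$ with $a>-1$ and $-1<b\le1$. Theorem 1.3 of \cite{Ahn} treats two such measures with $a\ge-1/2$ and $-1<b\le-1/2$.
\end{remark}

Ji and Park \cite{JP} gave another proof of edge universality for two summands, assuming edge exponents in $(-1,1)$ and a nearly optimal rate of convergence of the empirical measures. They combine optimal local laws, the edge analysis of Dyson Brownian motion in \cite{LY}, and a Green function comparison. Their method also covers the orthogonal group, which ours does not. Keating and Xu \cite{KX} treat Gaussian and Laguerre summands for every $\beta>0$ by means of Dunkl operators.

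\subsection{Main Results: Tensor Products of Representations}

Let $V_\lambda$ be the irreducible representation of $\cU(N)$ with signature $\lambda=(\lambda_1\ge\cdots\ge\lambda_N)\in\mathbb Z^N$. In the \emph{tensor model}, we decompose $V=V_{\lambda^{(1)}}\otimes\cdots\otimes V_{\lambda^{(n)}}=\bigoplus_\lambda V_\lambda^{\oplus c_\lambda}$, select $\lambda$ with probability $c_\lambda\dim V_\lambda/\dim V$, and set
\[ \ell_j:=\frac{\lambda_j+N-j}{N},\qquad \ell^{(a)}_j:=\frac{\lambda^{(a)}_j+N-j}{N}. \]
The limits $\m^{(a)}$ then have density at most $1$. For such a measure $\mu$ and $x>E_+(\mu)$ set
\[ \tau_q(\mu,x):=\left(1+\frac{(e^{G_\mu(x)}-1)^2}{e^{G_\mu(x)}G_\mu'(x)}\right)^{-1}\in(1,\infty]. \]

\begin{theorem}\label{thm:tensor}
Under Assumption \ref{assum}, suppose that the list $\m^{(1)},\ldots,\m^{(n)}$ consists of $n_i$ copies of $\mu_i$ for $1\le i\le d$. If for each $i$ there is $x_i>E_+(\mu_i)$ with $n_i\ge\tau_q(\mu_i,x_i)$, then the tensor model has an Airy edge.
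\end{theorem}

With the choice \eqref{eq:ahn_x} this is \cite[Theorem 1.4]{Ahn}, of which we know no other proof.

\subsection{Supersymmetric Lifts Near the Origin}

Like \cite{Ahn}, we start from a contour integral around $0$ for the joint moments of the sums $\sum_j\exp(cN^{2/3}\ell_j)$. The integrand is a product of supersymmetric lifts of Bessel functions, one for each summand or tensor factor. The lifts and the moment formula are due to Ahn, who built on \cite{BC,MJ,GS}. We include short proofs of what we use.

The contour must be moved to a saddle point at macroscopic distance from $0$. In \cite{Ahn} the lifts are evaluated asymptotically along the whole of the new contour. This requires control of the global level sets of a complex phase function at each of its points, and it is the source of the restrictive hypotheses.

Our observation is that on a small fixed circle the integrand has size only $e^{O(N^{2/3})}$. An error $e^{-cN}$ committed on that circle is therefore harmless. We replace each lift by the contribution of a small neighborhood of its own saddle point, and \emph{only afterwards} move the contour. Near the origin the replacement is easy to justify, because the integrals are small perturbations of those for the Gamma function. The replacement continues analytically, and it is irrelevant whether it still approximates the lift on the new contour.

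There are three further simplifications.
\begin{itemize}
\item An upper bound for the replacement suffices, since its value on the diagonal is known exactly.
\item The new contour comes from an elementary inequality for discs. We need neither subordination functions nor the stability of square root edges under convolution.
\item The two models are given by one formula, so that nothing is proved twice.
\end{itemize}
Besides classical analysis and plane topology, we use only the Harish-Chandra--Itzykson--Zuber formula, Weyl's character formula, and the edge limit of the GUE.

\subsection{Outline}

Section \ref{sec:condition} states a criterion for an Airy edge (Theorem \ref{thm:master}), deduces the three theorems above, and constructs the contour. Section \ref{sec:lifts} contains the exact formulas. Section \ref{sec:continuation} carries out the replacement, which is the main new step. Section \ref{sec:proof} proves the criterion.

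\begin{notation}
We write $\Delta(\vec z)=\prod_{i<j}(z_i-z_j)$, $0^N=(0,\ldots,0)$, and $\wh\C=\C\cup\{\infty\}$. Closed contours are positively oriented. The constants $c,C>0$ and those implicit in $O(\cdot)$ do not depend on $N$, and all estimates are for $N$ large.
\end{notation}

\section{A Condition for Airy Fluctuations}\label{sec:condition}

Our criterion is phrased in terms of inverse Cauchy transforms, so we first fix their domains. For $\mu\in\cM$, let $D_\mu$ be the closed disc with diameter $[E_-(\mu),E_+(\mu)]$, and let $\Omega_\mu:=G_\mu(\wh\C\setminus D_\mu)$. The univalence statement below is classical, see \cite{Tha}.

\begin{lemma}\label{lem:inverse}
Let $\mu\in\cM$.
\begin{enumerate}[(i)]
\item $G_\mu$ is injective on $\wh\C\setminus D_\mu$. Thus $\Omega_\mu$ is a simply connected neighborhood of $0$, and $G_\mu$ has an inverse $K_\mu$ such that $K_\mu(u)-1/u$ is analytic on $\Omega_\mu$.
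\item If $\mu$ has density at most $1$, then $|\Im G_\mu|<\pi$ off the real line, and $\Omega_\mu\subset\{|\Im u|<\pi/2\}$.
\item If $\vec\ell$ tends to $\mu$ and has empirical measure $\mu_N$, then any compact subset of $\Omega_\mu$ lies in $\Omega_{\mu_N}$ for large $N$, and $K_{\mu_N}-K_\mu\to0$ uniformly on it.
\end{enumerate}
\end{lemma}

\begin{proof}
From a point outside $D_\mu$, the segment $[E_-,E_+]$ subtends an angle less than $\pi/2$. So for $z,w\in\C\setminus D_\mu$, the integrands of $G_\mu(z)$ and of
\[ \frac{G_\mu(z)-G_\mu(w)}{w-z}=\int\frac{d\mu(x)}{(z-x)(w-x)} \]
each lie in a sector of opening less than $\pi$. Neither integral vanishes, which gives (i). If the density is at most $1$, then $|\Im G_\mu(z)|\le\int_{E_-}^{E_+}|\Im z|\,|z-x|^{-2}dx$. The last integral is the subtended angle, which gives (ii). Finally, $G_{\mu_N}\to G_\mu$ locally uniformly on $\wh\C\setminus D_\mu$. Hence (iii) follows from Hurwitz's theorem away from $u=0$, and then from the maximum principle near $u=0$.
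\end{proof}

To handle the two models together, we introduce the data of the zero matrix and of the trivial representation:
\[
\begin{array}{llll}
\text{matrix model:}&\ell^{(0)}_j:=0,&\m^{(0)}:=\delta_0,&K_0(u)=1/u;\\[3pt]
\text{tensor model:}&\ell^{(0)}_j:=(N-j)/N,&\m^{(0)}:=\mathbf 1_{[0,1]}\,dx,&K_0(u)=1/(1-e^{-u}).
\end{array}
\]
Here and below $G_a,K_a,\Omega_a$ refer to $\m^{(a)}$, while $K_{a,N}$ refers to the empirical measure of $\vec\ell^{(a)}$. The domain $\Omega_0$ is $\C$ in the matrix model and $\{|\Im u|<\pi/2\}$ in the tensor model. By Lemma \ref{lem:inverse}(ii) it contains $\Omega:=\Omega_1\cap\cdots\cap\Omega_n$. Define
\[ \cA:=\sum_{a=1}^nK_a+(1-n)K_0,\qquad A_N:=\sum_{a=1}^nK_{a,N}+(1-n)K_0,\qquad u_*:=\min_{1\le a\le n}\ \lim_{x\searrow E_+(\m^{(a)})}G_a(x). \]
Note that $u_*\in(0,\infty]$ and $(0,u_*)\subset\Omega$.

\begin{theorem}\label{thm:master}
In either model, under Assumption \ref{assum}, suppose that $\cA$ has a critical point $\fz\in(0,u_*)$. Then $A_N$ has a real critical point $\fz_N\to\fz$, and $\vec\ell$ has an Airy edge with
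\begin{equation}\label{eq:constants}
\fE_N=A_N(\fz_N),\qquad \fV_N=\bigl(A_N''(\fz_N)/2\bigr)^{1/3}.
\end{equation}
\end{theorem}

\subsection{Critical Points and Proofs of Theorems \ref{thm:sum}--\ref{thm:tensor}}

For $1\le a\le n$, let $F_a:=K_0\circ G_a$. Thus $F_a=1/G_a$ in the matrix model. In the tensor model $F_a=1/(1-e^{-G_a})$, a transform which appears in the Markov--Krein correspondence of \cite{BG}. In both cases $F_a$ is analytic off $I_a:=[E_-(\m^{(a)}),E_+(\m^{(a)})]$, is real on $\R\setminus I_a$, and equals $z+O(1)$ at infinity. It preserves the upper half plane; in the tensor model this uses Lemma \ref{lem:inverse}(ii). By Nevanlinna's representation theorem \cite[Chapter 3]{Akh}, such a function has the form
\begin{equation}\label{eq:nevanlinna}
F_a(z)=z-h_a(z),\qquad h_a(z)=\kappa_a+\int\frac{d\nu_a(x)}{z-x},
\end{equation}
where $\kappa_a\in\R$ and $\nu_a$ is a finite nonnegative measure on $I_a$.

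Put $\theta_a:=1-1/F_a'$. Differentiating the definition of $F_a$ shows that $1/\theta_a(x)$ is $\tau(\m^{(a)},x)$ or $\tau_q(\m^{(a)},x)$, according to the model. If $\nu_a=0$, then $\theta_a\equiv0$. Otherwise \eqref{eq:nevanlinna} shows that to the right of $I_a$ we have $\theta_a>0$, $\theta_a'<0$, and $\theta_a(+\infty)=0$. Since $F_a\circ K_a=K_0$,
\[ \cA'(u)=K_0'(u)\bigl(1-\Theta(u)\bigr),\qquad \Theta(u):=\sum_{a=1}^n\theta_a(K_a(u)),\qquad 0<u<u_*. \]
Here $K_a'<0$ for $0\le a\le n$, and $\Theta(0+)=0$. We draw two conclusions. First, $\cA$ has a critical point in $(0,u_*)$ as soon as $\Theta\ge1$ somewhere in this interval. Second, at such a critical point
\begin{equation}\label{eq:nondeg}
\cA''(\fz)=-K_0'(\fz)\,\Theta'(\fz)>0.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:sum} and \ref{thm:tensor}]
Choose $i$ to minimize $G_{\mu_i}(x_i)$, and call the minimum $u$. Then $0<u<u_*$. Each of the $n_i$ copies of $\mu_i$ contributes at least $1/n_i$ to $\Theta(u)$, so Theorem \ref{thm:master} applies.
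\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $a$ attain the minimum defining $u_*$, and let $E=E_+(\m^{(a)})$. For $x>E$ and $\delta>0$, the Cauchy--Schwarz inequality gives
\[ G_a(x)\le\delta^{-1}+\bigl(\m^{(a)}([E-\delta,E])\,|G_a'(x)|\bigr)^{1/2}. \]
By hypothesis $|G_a'(x)|\to\infty$ as $x\searrow E$, and $\m^{(a)}([E-\delta,E])\to0$ as $\delta\to0$. Hence $G_a(x)^2/G_a'(x)\to0$, that is, $\theta_a(K_a(u))\to1$ as $u\nearrow u_*$. The other terms of $\Theta$ are positive and increasing, because none of the measures is a point mass. Thus $\Theta>1$ near $u_*$, and Theorem \ref{thm:master} applies.
\end{proof}

\subsection{A Descent Contour}

\begin{lemma}\label{lem:contour}
Let $\fz\in(0,u_*)$ be a critical point of $\cA$. There is a smooth Jordan curve $\gamma$ around $0$, lying in $\Omega$ together with its interior, which is an upward vertical segment near $\fz$ and satisfies $\Re\cA<\cA(\fz)$ on $\gamma\setminus\{\fz\}$.
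\end{lemma}

\begin{proof}
For $1\le a\le n$, let $\omega_a:=K_a(\fz)>E_+(\m^{(a)})$. Let $D_a'$ be the open disc with diameter $[E_-(\m^{(a)})-1,\omega_a]$, and let $W_a:=G_a(\wh\C\setminus\overline{D_a'})$. Then $W_a$ is a Jordan domain with analytic boundary and closure in $\Omega_a$. It contains $[0,\fz)$. By conjugation symmetry, near $\fz$ it has the form $\{\Re u<f_a(\Im u)\}$ with $f_a$ even and analytic and $f_a(0)=\fz$.

Let $W$ be the component of $\bigcap_aW_a$ containing $0$. Every component of a finite intersection of Jordan domains is a Jordan domain \cite{Ker}, and distinct analytic Jordan curves meet in finitely many points. So $\partial W$ is a piecewise analytic Jordan curve around $0$, which passes through $\fz$ with a vertical tangent.

Let $u\in\partial W$. Then $K_b(u)\notin D_b'$ for every $b$, and $K_a(u)\in\partial D_a'$ for some $a$. For $x\in I_b$, the set
\[ \Bigl\{z:\Re\frac1{z-x}>\frac1{\omega_b-x}\Bigr\} \]
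is the open disc with diameter $[x,\omega_b]$, so it is contained in $D_b'$. By \eqref{eq:nevanlinna}, $\Re h_b(K_b(u))\le h_b(\omega_b)$. As $h_b\circ K_b=K_b-K_0$, we obtain
\[ \Re\cA(u)=\Re K_a(u)+\sum_{b\ne a}\Re h_b(K_b(u))\le\omega_a+\sum_{b\ne a}h_b(\omega_b)=\cA(\fz). \]
Equality forces $K_a(u)=\omega_a$, that is, $u=\fz$.

By \eqref{eq:nondeg}, the strict inequality also holds near $\fz$ in the double cone $2|\Re u-\fz|<|\Im u|$. We may therefore straighten $\partial W$ near $\fz$ and round off its corners to get $\gamma\subset\Omega$. The interior of $\gamma$ lies in $\Omega$ because each $\Omega_a$ is simply connected.
\end{proof}

\section{Supersymmetric Lifts}\label{sec:lifts}

This section derives the exact formulas. Propositions \ref{prop:lift} and \ref{prop:moments} are versions of \cite[Theorems 1.8 and 1.6]{Ahn}.

For $\vec\ell\in\R^N$ and $\vec z\in\C^N$, the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} states that
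\begin{equation}\label{eq:HCIZ}
B_{\vec\ell}(\vec z):=\int_{\cU(N)}e^{N\tr(\diag(\vec z)U\diag(\vec\ell)U^*)}\,dU=C_N\frac{\det(e^{Nz_i\ell_j})_{i,j=1}^N}{\Delta(\vec z)\Delta(\vec\ell)},
\end{equation}
where $C_N$ depends only on $N$. In both of our models,
\begin{equation}\label{eq:product}
\E\,B_{\vec\ell}(\vec z)=B_{\vec\ell^{(0)}}(\vec z)^{1-n}\prod_{a=1}^nB_{\vec\ell^{(a)}}(\vec z).
\end{equation}
Indeed, in the matrix model $B_{\vec\ell^{(0)}}\equiv1$, and Laplace transforms of independent matrices multiply. In the tensor model, Weyl's formula and \eqref{eq:HCIZ} show that $B_{\vec\ell}/B_{\vec\ell^{(0)}}$ is the character of $V_\lambda$ at $\diag(e^{z_1},\ldots,e^{z_N})$ divided by $\dim V_\lambda$. Its expectation is the normalized character of $V$, which is the product of the normalized characters of the factors.

\subsection{A Determinantal Lift}

Fix $\vec\ell\in\R^N$ and let $\chi(w):=\prod_j(w-\ell_j)$. Let $L_u(w)$ be the polynomial of degree less than $N$ which interpolates $e^{Nuw}$ at the zeros of $\chi$, counted with multiplicity. Define entire functions $\psi_0,\ldots,\psi_{N-1}$ by
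\begin{equation}\label{eq:hermite}
\sum_{m=0}^{N-1}\psi_m(u)\frac{(Nw)^m}{m!}=L_u(w)=\oint\frac{e^{Nuz}}{w-z}\,\frac{\chi(w)}{\chi(z)}\,\frac{dz}{2\pi\bi},
\end{equation}
where the contour encloses every $\ell_j$ but not $w$. Interpolation fixes polynomials of degree less than $N$, so $\psi_m(u)=u^m+O(u^N)$ as $u\to0$. For $\vec x\in\C^{N+k}$ and $\vec v\in\C^k$, the \emph{supersymmetric lift} of $B_{\vec\ell}$ is
\[ B_{\vec\ell}(\vec x/\vec v):=\det\Bigl(\frac1{x_i-v_j}\ \Big|\ \psi_m(x_i)\Bigr)\Big/\det\Bigl(\frac1{x_i-v_j}\ \Big|\ x_i^m\Bigr). \]
The rows are indexed by $1\le i\le N+k$, and the columns by $1\le j\le k$ and $0\le m<N$.

\begin{proposition}\label{prop:lift}
The function $B_{\vec\ell}(\vec x/\vec v)$ is entire, is symmetric in $\vec x$ and in $\vec v$, and equals $B_{\vec\ell}(\vec x)$ when $k=0$. Setting $x_i=v_j$ has the effect of deleting both variables. For $\vec u,\vec v\in\C^k$,
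\begin{equation}\label{eq:det}
B_{\vec\ell}(\vec u,0^N/\vec v)=\det\bigl(Q(u_i,v_j)\bigr)_{i,j=1}^k\Big/\det\Bigl(\frac1{u_i-v_j}\Bigr)_{i,j=1}^k,
\end{equation}
where $Q(u,v)-\frac1{u-v}$ is entire and
\begin{equation}\label{eq:Q}
Q(u,v)=\Bigl(\frac vu\Bigr)^N\left(\frac1{u-v}+N\int_0^\infty e^{-Nvw}L_u(w)\,dw\right).
\end{equation}
The path of integration ends in any ray on which $\Re(vw)\to+\infty$.
\end{proposition}

\begin{proof}
Multiply both determinants by $\prod_{i,j}(x_i-v_j)$. The numerator becomes entire and alternating in $\vec x$ and in $\vec v$. The denominator, a Cauchy--Vandermonde determinant, becomes $\pm\Delta(\vec x)\Delta(\vec v)$. So the ratio is entire and symmetric. Taking residues of both determinants at $x_i=v_j$ gives the deletion property. For $k=0$ and distinct $\ell_j$, the identities $e^{Nx\ell_j}=L_x(\ell_j)$ show that the ratio is proportional to \eqref{eq:HCIZ}, and both equal $1$ at the origin. Coinciding $\ell_j$ follow by continuity.

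When the last $N$ entries of $\vec x$ tend to $0$, the corresponding rows of both determinants may be replaced by Taylor coefficients of orders $m=0,\ldots,N-1$. In both, these rows form the block $(-v_j^{-m-1}\mid\mathrm{Id})$. The Schur complements of $\mathrm{Id}$ have entries
\[ \frac1{u_i-v_j}+\sum_{m<N}\frac{\psi_m(u_i)}{v_j^{m+1}}\qquad\text{and}\qquad\frac1{u_i-v_j}+\sum_{m<N}\frac{u_i^m}{v_j^{m+1}}=\frac{(u_i/v_j)^N}{u_i-v_j}. \]
Since $v^{-m-1}=N\int_0^\infty e^{-Nvw}(Nw)^m\,dw/m!$, this proves \eqref{eq:det} and \eqref{eq:Q}. It also shows that $Q(u,v)-\frac1{u-v}=\sum_{m<N}u^{-N}(\psi_m(u)-u^m)v^{N-m-1}$, which is entire.
\end{proof}

\subsection{Contour Integral Formula for Moments}

We return to the random $\vec\ell$ of either model. In view of \eqref{eq:product}, set
\[ S(\vec x/\vec v):=B_{\vec\ell^{(0)}}(\vec x/\vec v)^{1-n}\prod_{a=1}^nB_{\vec\ell^{(a)}}(\vec x/\vec v). \]

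\begin{proposition}\label{prop:moments}
Let $\e_1,\ldots,\e_k>0$, and let $0=\rho_0<\rho_1<\cdots<\rho_k$ have gaps larger than $\e_1+\cdots+\e_k$. Suppose that $B_{\vec\ell^{(0)}}(\vec v+\vec\e,0^N/\vec v)\ne0$ when all $|v_i|\le\rho_k$. Then
\begin{equation}\label{eq:moments}
\E\prod_{i=1}^k\sum_{j=1}^Ne^{N\e_i\ell_j}=\oint\cdots\oint S(\vec v+\vec\e,0^N/\vec v)\,\det\Bigl(\frac1{v_i+\e_i-v_j}\Bigr)_{i,j=1}^k\prod_{i=1}^k\Bigl(\frac{v_i+\e_i}{v_i}\Bigr)^N\frac{dv_i}{2\pi\bi},
\end{equation}
where the $v_i$-contour is the circle $|v_i|=\rho_i$.
\end{proposition}

\begin{proof}
Take $\vec z\in\C^N$ close to $0$, with distinct imaginary parts. Let $I(\vec z)$ be the integral with $0^N$ replaced by $\vec z$ and the $N$th powers by $\prod_m\frac{v_i+\e_i-z_m}{v_i-z_m}$. The factor $S$ is analytic for $|v_i|\le\rho_k$. By Cauchy's identity the determinant equals
\[ \prod_i\frac1{\e_i}\prod_{i<j}\frac{(v_j+\e_j-v_i-\e_i)(v_j-v_i)}{(v_j-v_i-\e_i)(v_j+\e_j-v_i)}. \]
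So the only poles inside the $v_1$-contour are $z_1,\ldots,z_N$. Let $\mathbf e_m$ be the $m$th coordinate vector. By the deletion property, the residue at $v_1=z_m$ is $\Delta(\vec z+\e_1\mathbf e_m)/\Delta(\vec z)$ times the integrand of the same form in $v_2,\ldots,v_k$, with $\vec z+\e_1\mathbf e_m$ in place of $\vec z$. The shifted points remain distinct and inside all the circles, so we may iterate. With \eqref{eq:product} we get
\[ I(\vec z)=\frac1{\Delta(\vec z)}\sum_{m_1,\ldots,m_k}\E\,(\Delta B_{\vec\ell})\Bigl(\vec z+\sum_i\e_i\mathbf e_{m_i}\Bigr)=\E\Bigl[B_{\vec\ell}(\vec z)\prod_{i=1}^k\sum_{j=1}^Ne^{N\e_i\ell_j}\Bigr], \]
where the last equality follows by expanding the determinant in \eqref{eq:HCIZ}. Now let $\vec z\to0$.
\end{proof}

\begin{remark}\label{rmk:GUE}
For the spectrum of a GUE matrix with entries of variance $1/N$, we have $\E B_{\vec\ell}(\vec z)=\exp(\frac N2\sum z_i^2)$. The same proof gives \eqref{eq:moments} with $S(\vec x/\vec v)=\exp(\frac N2\sum x_i^2-\frac N2\sum v_j^2)$.
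\end{remark}

\section{Continuation of Lifts}\label{sec:continuation}

Throughout this section, $\vec\ell$ is a deterministic sequence tending to $\mu\in\cM$, and $U\ni0$ is a Jordan domain with $\overline U\subset\Omega_\mu$. We write $K$ for the inverse Cauchy transform of the empirical measure of $\vec\ell$, suppressing the dependence on $N$, and set
\[ H(u):=\int_0^u\Bigl(K(\xi)-\frac1\xi\Bigr)d\xi,\qquad r(u,v):=e^{N(H(v)-H(u))}Q(u,v)-\frac1{u-v}. \]
Then $r$ is analytic on $U^2$, and \eqref{eq:det} reads
\begin{equation}\label{eq:normalized}
B_{\vec\ell}(\vec u,0^N/\vec v)=\cD[r](\vec u,\vec v)\prod_{i=1}^ke^{N(H(u_i)-H(v_i))},\qquad
\cD[r](\vec u,\vec v):=\frac{\det\bigl(\frac1{u_i-v_j}+r(u_i,v_j)\bigr)}{\det\bigl(\frac1{u_i-v_j}\bigr)}.
\end{equation}
We make no claim about the size of $r$ away from the origin. The following statement takes the place of one.

\begin{theorem}\label{thm:continuation}
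There are constants $c,C>0$, a disc $U_0\subset U$ centered at $0$ and independent of $N$, and analytic functions $\wh r=\wh r_N$ on $U^2$ such that
\[ |\wh r|\le C\quad\text{on }U^2,\qquad |r-\wh r|\le Ce^{-cN}\quad\text{on }U_0^2. \]
\end{theorem}

Such bounds pass from $r$ to $\cD[r]$ by a simple lemma.

\begin{lemma}\label{lem:D}
Let $r_1,r_2$ be analytic and bounded by $M$ on $U^2$, and let $Y\subset U$ be compact. Then $\cD[r_1]$ is analytic on $U^{2k}$, and on $Y^{2k}$
\[ |\cD[r_1]-\cD[r_2]|\le C\sup|r_1-r_2|,\qquad |\cD[r_1](\vec u,\vec v)-1|\le C|\vec u-\vec v|, \]
where $C$ depends only on $U,Y,M,k$.
\end{lemma}

\begin{proof}
Analyticity follows on clearing denominators, as in Proposition \ref{prop:lift}. Let the $2k$ variables run over $2k$ disjoint Jordan curves in $U$ surrounding $Y$. There the Cauchy determinant is bounded away from $0$, so $\cD[r_1]$ is bounded and the first inequality holds. Both facts extend inside the curves by the maximum principle. As $\vec u\to\vec v$ with the $v_i$ distinct, the diagonal term dominates both determinants, so $\cD[r_1](\vec v,\vec v)=1$. The second inequality now follows from Cauchy's estimates.
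\end{proof}

\subsection{Proof of Theorem \ref{thm:continuation}}

We work with $u$ and $v$ separated and reach the diagonal by Cauchy's formula, a device also used in \cite[\S3]{Ahn}.

Choose disjoint smooth Jordan curves $\Gamma_1,\Gamma_2\subset\Omega_\mu$ such that $\Gamma_1$ surrounds $\Gamma_2$ and $\Gamma_2$ surrounds $\overline U$. Let $\cK$ be the compact region bounded by $\Gamma_1$. The function $-u^2K'(u)$ is analytic and nonzero near $\cK$, and equals $1$ at $0$. So we may define
\[ \sigma(u):=\sqrt{-K'(u)}=\frac1u+O(1),\qquad y_j(u):=\frac{\sigma(u)}{K(u)-\ell_j}. \]
By Lemma \ref{lem:inverse}(iii), the $y_j$ are analytic and bounded near $\cK$, uniformly in $j$ and $N$. Moreover
\begin{equation}\label{eq:y}
y_j(u)=1+O(|u|),\qquad \sum_{j=1}^Ny_j(u)^2=N,
\end{equation}
the latter by differentiating $\frac1N\sum_j(K(u)-\ell_j)^{-1}=u$. Set
\[ p(t):=(1+t)e^{-t},\qquad P(u,t):=\prod_{j=1}^Np\bigl(t\,y_j(u)\bigr). \]
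We have $u^Ne^{-NuK(u)}\chi(K(u))=e^{-N-NH(u)}$, since the two sides agree at $0$ and have the same logarithmic derivative. As $\sum_jy_j(u)=Nu\sigma(u)$, it follows that
\begin{equation}\label{eq:P}
u^Ne^{-Nuz}\chi(z)=e^{-N-NH(u)}P(u,s)\qquad\text{for }z=K(u)+s\sigma(u).
\end{equation}
From now on $z=K(u)+s\sigma(u)$ and $w=K(v)+t\sigma(v)$. For a small $\delta>0$, define
\[ J(s,t):=\frac N{2\pi\bi}\,\frac{\sigma(u)\sigma(v)}{w-z}\,\frac{P(v,t)}{P(u,s)},\qquad q(u,v):=\int_{-\delta}^{\delta}dt\int_{-\bi\delta}^{\bi\delta}ds\;J(s,t). \]
Thus $q$ is the contribution of a neighborhood of the saddle point $(z,w)=(K(u),K(v))$ to the normalized double integral given by \eqref{eq:hermite} and \eqref{eq:Q}.

\medskip
\textbf{Step 1.} We show that if $\rho>0$ is small enough, then for every fixed $\delta\in(0,3/4)$,
\begin{equation}\label{eq:step1}
\frac1{u-v}+r(u,v)=q(u,v)+O(e^{-cN})\qquad\text{for }|u|=\rho,\ |v|=\rho/8.
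\end{equation}
Let $\Sigma$ be the boundary of the square with vertices $\pm\bi$ and $-2\pm\bi$. For all $y$ close enough to $1$,
\begin{equation}\label{eq:p}
\begin{aligned}
|p(sy)|&\ge e^{c|s|^2}&&\text{for }s\in\Sigma,\\
|p(ty)|&\le e^{-c\min(t^2,|t|)}&&\text{for }t\in[-3/4,\infty),\\
|p(ty)|&\le0.9&&\text{for }|1+t|=1/4.
\end{aligned}
\end{equation}
For $y=1$ these are elementary: on $\Sigma$ we have $|1+s|\ge1$ and $\Re s\le0$, and for the last line $e^{5/4}/4<0.88$. They persist for $y$ near $1$ because $\partial_y\log p(ty)=-t^2y/(1+ty)$ is $O(\min(|t|^2,|t|))$ on all three sets. By \eqref{eq:y}, they apply to every $y_j(u)$ and $y_j(v)$ once $\rho$ is small.

In \eqref{eq:Q}, change variables from $w$ to $t$. The endpoint $w=0$ becomes $t_0=-1+O(\rho)$. Since $(v/u)^Ne^{N(H(v)-H(u))}=O(8^{-N}e^{C\rho N})$, we get
\[ \frac1{u-v}+r(u,v)=\int_{t_0}^{+\infty}g(t)\,dt+O(e^{-cN}),\qquad g(t):=N\sigma(v)\Bigl(\frac vu\Bigr)^Ne^{N(H(v)-H(u)-vw)}L_u(w). \]
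The function $g$ is entire. As $s$ runs over $\Sigma$, the point $z$ winds once around each $\ell_j$, because $\ell_j$ corresponds to $s=-1/y_j(u)=-1+O(\rho)$. Furthermore,
\[ \rho|z|\le\sqrt2+O(\rho)\quad\text{for }s\in\Sigma,\qquad \rho|w|\ge2-O(\rho)\quad\text{for }|1+t|\ge1/4. \]
So for $|1+t|\ge1/4$, the point $w$ is outside the $z$-contour and bounded away from it. By \eqref{eq:hermite} and \eqref{eq:P},
\[ g(t)=\oint_\Sigma J(s,t)\,ds\qquad\text{for }|1+t|\ge1/4. \]
Now \eqref{eq:p} gives $g=O(N\,0.9^N)$ on the circle $|1+t|=1/4$, and hence inside it by the maximum principle. The integral from $t_0$ to $-3/4$ is therefore exponentially small. On $\Sigma\times[-3/4,\infty)$, \eqref{eq:p} gives
\[ |J(s,t)|\le CN\exp\bigl(-cN(|s|^2+\min(t^2,|t|))\bigr). \]
So restricting to $|s|,|t|\le\delta$ also costs an exponentially small error. This proves \eqref{eq:step1}. We fix such a $\rho$, small enough that $\{|u|\le\rho\}\subset U$.

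\medskip
\textbf{Step 2.} Let $\rho':=\min(\rho/8,\dist(\Gamma_1,\Gamma_2))$. We show that, for $\delta$ small enough, $q$ is analytic and bounded uniformly in $N$ on
\[ T:=\{(u,v)\in\cK^2:\ |u|,\,|v|,\,|u-v|\ge\rho'\}. \]
On $T$, the factors $\sigma(u),\sigma(v)$ are bounded. Also $|K(u)-K(v)|\ge c$, because $K$ converges to the injective function $K_\mu$. Hence $|w-z|\ge c/2$ when $|s|,|t|\le\delta$ and $\delta$ is small. By \eqref{eq:y},
\[ \log P(u,t)=-Nt^2/2+O(N|t|^3)\qquad\text{for }u\in\cK,\ |t|\le\delta. \]
Since $s$ is imaginary and $t$ is real in the definition of $q$, a small fixed $\delta$ gives $|J|\le CNe^{-N(|s|^2+t^2)/4}$ there. The integral of this bound is $O(1)$. As $J$ is analytic in $(u,v)$ and the domain of integration is fixed, $q$ is analytic.

\medskip
\textbf{Step 3.} For $u,v\in U$, define
\[ \wh r(u,v):=\oint_{\Gamma_1}\frac{du'}{2\pi\bi\,(u'-u)}\oint_{\Gamma_2}\frac{dv'}{2\pi\bi\,(v'-v)}\Bigl(q(u',v')-\frac1{u'-v'}\Bigr). \]
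By Step 2 this function is analytic and uniformly bounded on $U^2$. Let $U_0$ be the disc of radius $\rho/16$, and take $u,v\in U_0$. First shrink $\Gamma_2$ to the circle $|v'|=\rho/8$, and then shrink $\Gamma_1$ to the circle $|u'|=\rho$. The pair $(u',v')$ stays in $T$ throughout, so the integral is unchanged. On the new contours, Step 1 replaces the last factor by $r(u',v')+O(e^{-cN})$. Since $r$ is analytic on $U^2$, Cauchy's formula gives $\wh r(u,v)=r(u,v)+O(e^{-cN})$. \qed

\section{Proof of Theorem \ref{thm:master}}\label{sec:proof}

By Lemma \ref{lem:inverse}(iii), $A_N-\cA\to0$ locally uniformly on $\Omega$. With \eqref{eq:nondeg}, this gives a real critical point $\fz_N\to\fz$ and shows that $\fV_N$ has a positive limit. Let $\xi_1,\ldots,\xi_N$ be the rescaled particles \eqref{eq:rescale}. Fix $c_1,\ldots,c_k>0$ and set
\[ \eta:=N^{-1/3}/\fV_N,\qquad \e_i:=c_i\eta,\qquad R:=1+\max_ic_i. \]
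We will prove that
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\E\prod_{i=1}^k\sum_{j=1}^Ne^{c_i\xi_j}=\int\cdots\int\det\Bigl(\frac1{\zeta_i+c_i-\zeta_j}\Bigr)_{i,j=1}^k\prod_{i=1}^ke^{((\zeta_i+c_i)^3-\zeta_i^3)/3}\,\frac{d\zeta_i}{2\pi\bi},
\end{equation}
where $\zeta_j$ runs upward along the line $\Re\zeta_j=jR$.

\medskip
\textbf{Step 1.} We replace the lifts on small circles. Take $\gamma$ from Lemma \ref{lem:contour}, and a Jordan domain $U\supset\gamma$ with $\overline U\subset\Omega$. For $0\le a\le n$, let $r_a,\wh r_a$ be the functions of Section \ref{sec:continuation} for $\vec\ell^{(a)}$. By \eqref{eq:normalized},
\[ S(\vec v+\vec\e,0^N/\vec v)\prod_{i=1}^k\Bigl(\frac{v_i+\e_i}{v_i}\Bigr)^Ne^{-N\e_i\fE_N}=\Psi(\vec v)\prod_{i=1}^k\Phi_i(v_i), \]
where
\begin{align*}
\Phi_i(v)&:=\exp\Bigl(N\int_v^{v+\e_i}(A_N(u)-\fE_N)\,du\Bigr),\\
\Psi(\vec v)&:=\Bigl(\cD[r_0]^{1-n}\prod_{a=1}^n\cD[r_a]\Bigr)(\vec v+\vec\e,\vec v)\ \prod_{i=1}^k\exp\Bigl((1-n)N\int_{v_i}^{v_i+\e_i}(K_{0,N}-K_0)(u)\,du\Bigr).
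\end{align*}
Since $A_N$ has residue $1$ at $0$, the function $\Phi_i$ is meromorphic, with its only pole at $0$. Define $\wh\Psi$ like $\Psi$, with $\wh r_a$ in place of $r_a$.

In the matrix model $K_{0,N}=K_0$. In the tensor model the Cauchy transform of $\vec\ell^{(0)}$ is a Riemann sum for $G_0$, so $K_{0,N}-K_0=O(1/N)$ on $U$. Theorem \ref{thm:continuation} and Lemma \ref{lem:D} now show that on compact subsets of $U^k$, the function $\wh\Psi$ is analytic and
\begin{equation}\label{eq:Psi}
\wh\Psi=1+O(N^{-1/3}).
\end{equation}
Apply Lemma \ref{lem:D} again, on the smallest of the discs $U_0$. On a fixed polydisc around the origin we get $\cD[r_0](\vec v+\vec\e,\vec v)=1+o(1)$ and $\Psi-\wh\Psi=O(e^{-cN})$.

In particular, Proposition \ref{prop:moments} applies with small radii $\rho_i$ independent of $N$. On these circles the determinant is $O(N^{k/3})$ and $|\Phi_i|\le e^{CN^{2/3}}$. Therefore
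\begin{equation}\label{eq:replaced}
\E\prod_{i=1}^k\sum_{j=1}^Ne^{c_i\xi_j}=\oint\cdots\oint\wh\Psi(\vec v)\det\Bigl(\frac1{v_i+\e_i-v_j}\Bigr)\prod_{i=1}^k\Phi_i(v_i)\frac{dv_i}{2\pi\bi}+O\bigl(e^{CN^{2/3}-cN}\bigr).
\end{equation}

\medskip
\textbf{Step 2.} We move the contours and pass to the limit. Let $\gamma_j$ be the outer parallel curve of $\gamma$ at distance $jR\eta$, translated by $\fz_N-\fz$. These curves are nested, and their mutual distances are at least $R\eta\ge\eta+\max_i\e_i$. We may thus expand the $v_j$-circle to $\gamma_j$ for $j=k,k-1,\ldots,1$ in turn, without crossing a pole. On the new contours every entry of the determinant is $O(1/\eta)$.

Fix a small $y_0>0$. Then $\gamma_j$ contains the segment
\[ v_j=\fz_N+\eta\zeta_j,\qquad \Re\zeta_j=jR,\quad|\Im\zeta_j|\le y_0/\eta. \]
By Taylor's formula, $A_N(\fz_N+\eta\zeta)-\fE_N=\fV_N^3\eta^2\zeta^2(1+O(\eta|\zeta|))$, and $N\fV_N^3\eta^3=1$. Hence on this segment
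\[ |\Phi_j(v_j)|\le Ce^{-c(\Im\zeta_j)^2},\qquad\text{and}\qquad \Phi_j(v_j)\to e^{((\zeta_j+c_j)^3-\zeta_j^3)/3}\quad\text{for fixed }\zeta_j. \]
Within distance $\e_j$ of the rest of $\gamma_j$, Lemma \ref{lem:contour} gives $\Re A_N-\fE_N\le-c$. So $|\Phi_j|\le e^{-cN^{2/3}}$ on the rest of $\gamma_j$. The part of \eqref{eq:replaced} in which some $v_j$ is off its segment is thus $O(N^{k/3}e^{-cN^{2/3}})$. On the product of the segments, \eqref{eq:Psi} and dominated convergence yield \eqref{eq:limit}.

\medskip
\textbf{Step 3.} We identify the limit by comparison with the GUE, in the manner of \cite{Sos}. Let $M_{N,k}$ be the expectation of the measure $(\sum_j\delta_{\xi_j})^{\otimes k}$ on $\R^k$. By \eqref{eq:limit}, the Laplace transforms of the finite measures $e^{x_1+\cdots+x_k}M_{N,k}(d\vec x)$ converge in a neighborhood of $0$. By the continuity theorem for Laplace transforms, these measures converge weakly to a limit determined by the right side of \eqref{eq:limit}. The $k$th correlation measure is a fixed linear combination of images of $M_{N,1},\ldots,M_{N,k}$ under diagonal embeddings. So it too converges, to a limit which does not depend on the model.

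By Remark \ref{rmk:GUE}, the GUE satisfies \eqref{eq:replaced} with no error term, with $\wh\Psi\equiv1$ and $A_N(u)=u+1/u$. Here $\fz_N=1$, $\fE_N=2$ and $\fV_N=1$. Step 2 applies with $\gamma$ the unit circle straightened near $1$, so the GUE satisfies \eqref{eq:limit} as well. For the GUE, the correlation functions of $N^{2/3}(\ell_j-2)$ converge locally uniformly to those of the Airy point process (\cite{TW}, \cite[\S3.7]{AGZ}). The common limit is therefore the Airy point process. \qed

\end{document}
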